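\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\def\RR{\mathbb R}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cX{\mathcal X}\def\cZ{\mathcal Z}
\def\wh{\widehat}\def\tr{{\rm Tr}}\def\op{{\rm op}}\def\hs{{\rm HS}}
\def\Reg{{\rm Reg}}\def\Var{{\rm Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Oracle Inequalities and Minimax Regret for\\ Kernel Ridge Regression with Predicted Feature Inputs}
\author{Claude}
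\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel ridge regression (KRR) is often run on features predicted from other measurements. Bing, He and Wang (2025) bounded its excess risk, with probability $1-e^{-t}$, by a constant times the sum of $t\delta_n+t/n$, the feature error $\Delta$ and the approximation error, where $\delta_n$ is the critical radius of the kernel. We prove an oracle inequality with leading constant one and remainder $\delta_n+\sqrt{\Delta/n}+t/n$, and we show that the term $\sqrt{\Delta/n}$ cannot be improved. We then determine, up to absolute constants, the minimax regret against the unit ball of the reproducing kernel Hilbert space, for every bounded kernel and every non-degenerate law of the predicted features. It is a second-order critical radius, which can be polynomially smaller than the usual one, plus $t/n$. A triangular version of KRR always attains this rate. KRR itself attains it up to an additive term $n^{-2/3}$, and no tuning removes that term. As applications, we obtain the rate $\delta_n+1/p$ in factor models for non-Lipschitz kernels such as the Laplacian, and a risk bound that needs no sample splitting.
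\end{abstract}

\section{Introduction}

Kernel ridge regression (KRR) fits a response by penalized least squares over the reproducing kernel Hilbert space (RKHS) $\cH_K$ of a kernel $K:\cZ\times\cZ\to\RR$. In many applications its inputs are produced by an earlier learning step. We consider the model
\begin{equation}\label{model}
 Y=f^*(Z)+\epsilon,
\end{equation}
in which $Z\in\cZ$ is latent, with law $\rho$. The data are $n$ i.i.d.\ pairs $\cD=\{(Y_i,X_i)\}_{i=1}^n$, and a map $\wh g:\cX\to\cZ$ supplies the predicted features $\wh Z_i=\wh g(X_i)$.

\begin{example}[Factor models]
Suppose that
\begin{equation}\label{model_X}
 X=AZ+W
\end{equation}
with $X\in\RR^p$, $Z\in\RR^r$ and $r\ll p$. Then $\wh g$ is usually the linear map given by principal component analysis (PCA).
\end{example}

\begin{example}[Pretrained embeddings]
If $X$ is a text or an image, $\wh g$ may be an encoder trained on other data. There is then little reason for the regression function to lie in $\cH_K$, or for $\wh g(X)$ to be very close to $Z$. One still wants to predict as well as the embedding allows.
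\end{example}

The excess risk of a predictor $h:\cX\to\RR$ and its regret against the unit ball are
\[
 \cE(h)=\EE[f^*(Z)-h(X)]^2,\qquad \Reg(h)=\cE(h)-\inf_{\|f\|_K\le1}\cE(f\circ\wh g),
\]
where $(Z,X)$ is a new observation. The infimum is an error that even an oracle using $\wh g$ and the unit ball would incur. Our goal is to find exactly how much must be added to it when the regression function is learned from $\cD$.

\subsection{Existing results for KRR}

The closest work is \citet{BHW}. Let $\delta_n$ be the critical radius of $K$ under $\rho$, recalled in Section~\ref{sec_upper}, and let $\Delta=\EE\|K_Z-K_{\wh g(X)}\|_K^2$, where $K_z=K(z,\cdot)$. Suppose that $f^*$ has an $L^2(\rho)$ projection $f_{\cH}$ onto $\cH_K$ and that $\wh g$ is independent of $\cD$. Their Theorem 1 states that the KRR estimator $\wh f$ satisfies, with probability $1-\eta$,
\begin{equation}\label{old}
 \cE(\wh f\circ\wh g)\le C\Bigl(\delta_n\log(1/\eta)+\Delta+\|f_{\cH}-f^*\|_\rho^2+\frac{\log(1/\eta)}n\Bigr),
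\end{equation}
when the penalty level has the order of the right-hand side. The constant depends on $\|f_{\cH}\|_K$, $\|f^*\|_\infty$, the kernel bound and the sub-Gaussian constant of $\epsilon$. The proof rests on local Rademacher complexities \citep{BBM}.

For observed features, operator methods give bounds in terms of the effective dimensions $N_1$ and $N_2\le N_1$ defined in \eqref{def_N}. The bounds of \citet{CD} and \citet{MR} use $N_1$. \citet{HKZ14} obtain $N_2$ in the leading noise term. Their misspecification term, however, can be as large as $N_1\log(1/\eta)/n$, and their sample size condition involves $\log N_1$. For bounded responses, the results of \citet{VZ} give expected regret of order $\lambda+N_1/n$ at penalty level $\lambda$. \citet{DFB} and \citet{Zou} obtain variance terms of order $N_2/n$ for averaged stochastic gradient descent. Their bounds hold in expectation, assume a risk minimizer with well-behaved residuals, and contain further terms that depend on this minimizer. \citet{BW} prove oracle inequalities for KRR augmented by a linear component.

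On the side of lower bounds, \citet{YPW} and \citet{BHW} treat well-specified models with regular kernels, and \citet{Shamir} treats the worst case over designs. \citet{RST} show that minimax regret can exceed minimax risk for classes of large entropy. We are not aware of an earlier characterization of the minimax regret for an arbitrary given kernel and design.

\subsection{Our contributions}

Throughout, $t=\log(e/\eta)$.

\paragraph*{A sharp oracle inequality for KRR with predicted inputs.}
Theorem~\ref{thm_krr} implies that, for every $\lambda\ge C(\delta_n+\sqrt{\Delta/n}+t/n)$, with probability $1-\eta$,
\begin{equation}\label{new}
 \cE(\wh f\circ\wh g)\le\inf_{f\in\cH_K}\bigl\{\cE(f\circ\wh g)+\lambda\|f\|_K^2\bigr\}+C\lambda .
\end{equation}
This implies \eqref{old}. The leading constant is one, the remainder contains $\sqrt{\Delta/n}$ instead of $\Delta$, the confidence level enters additively, and $f_{\cH}$ need not exist. The term $\sqrt{\Delta/n}$ is necessary for the Gaussian, Laplacian and Mat\'ern kernels, even if $f^*$ is known (Theorem~\ref{thm_delta}).

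\paragraph*{The minimax regret for every kernel.}
Let $S$ be the covariance operator of the predicted features, and let $\delta^{(2)}(S)$ solve $N_2(S,\delta)=n\delta$. We prove that the minimax regret at confidence $1-\eta$ has order
\[
 \delta^{(2)}(S)+t/n,
\]
with absolute constants and with no condition on eigenvalue decay or eigenfunctions (Theorems~\ref{thm_tri} and~\ref{thm_minimax}). KRR attains this rate whenever it is at least $n^{-2/3}$. Below that threshold KRR can fail: we give a problem with minimax regret of order $1/n$ on which KRR has regret at least $cn^{-2/3}$ for all $\lambda$ (Theorem~\ref{thm_fail}).

\paragraph*{Factor models and features learned in sample.}
For the Laplacian kernel under \eqref{model_X}, the bound \eqref{old} has order $\delta_n+p^{-1/2}$, whereas ours has order $\delta_n+p^{-1}$. We also allow $\wh g$ to be fitted on $X_1,\dots,X_n$, at the price of a larger leading constant. We treat the squared loss only.

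\medskip
Section~\ref{sec_method} defines the estimators, and Section~\ref{sec_theory} states the upper and lower bounds. Sections~\ref{sec_factor} and~\ref{sec_dep} contain the two applications. The proofs are in the Appendix.

\medskip\noindent{\bf Notation.}
For a positive compact operator $Q$, we write $\mu_1(Q)\ge\mu_2(Q)\ge\cdots$ for its eigenvalues, padded with zeros. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\hs$, and $(x\otimes y)u=\ip yu x$. The letters $c,C,C'$ denote positive constants that may change between occurrences. They are absolute unless we say otherwise.

\section{Two kernel estimators with predicted feature inputs}\label{sec_method}

Let $\mathbf Y=(Y_1,\dots,Y_n)^\top$, and let $\mathbf K_x$ have entries $n^{-1}K(\wh Z_i,\wh Z_j)$. For $\lambda>0$, the KRR estimator is
\[
 \wh f=\argmin_{f\in\cH_K}\Bigl\{\frac1n\sum_{i=1}^n(Y_i-f(\wh Z_i))^2+\lambda\|f\|_K^2\Bigr\}
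 =\frac1n\sum_{i=1}^n\wh\alpha_iK_{\wh Z_i},\qquad \wh\alpha=(\mathbf K_x+\lambda\mathbf I_n)^{-1}\mathbf Y .
\]
Let $\mathbf L_x$ be the strictly lower triangular part of $\mathbf K_x$. The triangular estimator is
\[
 \check f=\frac1n\sum_{i=1}^n\frac{n-i+1}n\,\check\alpha_iK_{\wh Z_i},\qquad
 \check\alpha=\bigl(\mathbf L_x+\tfrac\lambda2\mathbf I_n\bigr)^{-1}\mathbf Y .
\]
By forward substitution, $\check f=n^{-1}\sum_{i=1}^nf_i$, where
\begin{equation}\label{lms}
 f_0=0,\qquad f_i=f_{i-1}+\tau\bigl(Y_i-f_{i-1}(\wh Z_i)\bigr)K_{\wh Z_i},\qquad\tau=\frac2{n\lambda}.
\end{equation}
Thus $\check f$ is the averaged least-mean-squares algorithm studied by \citet{BM} and \citet{DB}. Only our guarantee for it is new.

Except in Section~\ref{sec_dep}, the map $\wh g$ is independent of the training sample, and all statements are conditional on $\wh g$.

\section{Theory of the two estimators}\label{sec_theory}

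\subsection{The oracle risk and its decomposition}

\begin{assumption}\label{ass_K}
The kernel is measurable and positive semi-definite, $\cH_K$ is separable, and $\sup_zK(z,z)\le\kappa^2$.
\end{assumption}

\begin{assumption}\label{ass_Y}
For some $\gamma<\infty$, we have $\|f^*\|_\infty\le\gamma$ and $\EE[e^{u\epsilon}\mid Z,X]\le e^{\gamma^2u^2/2}$ for all $u\in\RR$.
\end{assumption}

Both hold in the setting of \eqref{old}. With $\wh Z=\wh g(X)$, define on $\cH_K$ the operators
\[
 T=\EE[K_Z\otimes K_Z],\qquad S=\EE[K_{\wh Z}\otimes K_{\wh Z}],\qquad
 \Gamma=\EE[(K_{\wh Z}-K_Z)\otimes(K_{\wh Z}-K_Z)].
\]
Note that $\Delta=\tr(\Gamma)$. Our benchmark is the oracle risk
\[
 \cA(\lambda)=\min_{f\in\cH_K}\bigl\{\cE(f\circ\wh g)+\lambda\|f\|_K^2\bigr\}.
\]
Clearly $\Reg(h)\le\cE(h)-\cA(\lambda)+\lambda$. Since $\ip f{\Gamma f}_K=\EE[f(\wh Z)-f(Z)]^2$, the triangle inequality gives
\begin{equation}\label{decomp}
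 \cA(\lambda)\le\inf_{f\in\cH_K}\Bigl\{\bigl(\|f-f^*\|_\rho+\ip f{\Gamma f}_K^{1/2}\bigr)^2+\lambda\|f\|_K^2\Bigr\}.
\end{equation}
The oracle therefore pays for the feature error in one direction only. The cost is at most $\|\Gamma\|_\op\|f\|_K^2$, and $\|\Gamma\|_\op$ may be far smaller than $\Delta$.

\subsection{Non-asymptotic oracle inequalities}\label{sec_upper}

For a positive trace-class operator $Q$ and $q\in\{1,2\}$, let
\begin{equation}\label{def_N}
 N_q(Q,\lambda)=\sum_{j\ge1}\min\{1,\mu_j(Q)/\lambda\}^q .
\end{equation}
This function is continuous and non-increasing in $\lambda$. Let $\delta^{(q)}(Q)$ be the unique positive solution of $N_q(Q,\delta)=n\delta$, with $\delta^{(q)}(0)=0$. Then $\delta^{(2)}(Q)\le\delta^{(1)}(Q)$, and the critical radius in \eqref{old} is $\delta_n=\delta^{(1)}(T)$.

\begin{theorem}\label{thm_krr}
Grant Assumptions \ref{ass_K} and \ref{ass_Y}. There are absolute constants $C_0$ and $C$ such that the following holds. Let $\eta\in(0,1)$, and let $\lambda$ satisfy
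\begin{equation}\label{cond}
 n\lambda\ge C_0\kappa^2\{N_2(S,\lambda)+t\}.
\end{equation}
With probability at least $1-\eta$,
\begin{equation}\label{bd_krr}
 \cE(\wh f\circ\wh g)\le\Bigl(1+\frac{C\kappa^4}{(n\lambda)^2}\Bigr)\cA(\lambda)+C\gamma^2\,\frac{N_2(S,\lambda)+t}n .
\end{equation}
If \eqref{cond} also holds with $N_*=N_2(S,\lambda)+\kappa^2N_1(S,\lambda)/(n\lambda)$ in place of $N_2(S,\lambda)$, then on the same event
\begin{equation}\label{bd_krr_sharp}
 \cE(\wh f\circ\wh g)\le\cA(\lambda)+C\gamma^2\,\frac{N_*+t}n .
\end{equation}
\end{theorem}

The order $(n\lambda)^{-2}$ in \eqref{bd_krr} cannot be reduced, by Theorem~\ref{thm_fail}. For the triangular estimator this term is absent.

\begin{theorem}\label{thm_tri}
Grant Assumptions \ref{ass_K} and \ref{ass_Y}, and let $\eta\in(0,1)$ and $\lambda$ satisfy \eqref{cond}. With probability at least $1-\eta$,
\[
 \cE(\check f\circ\wh g)\le\cA(\lambda)+C\gamma^2\,\frac{N_2(S,\lambda)+t}n .
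\]
\end{theorem}

\subsubsection{Discussion on the feature error}

Both theorems are stated through the spectrum of $S$. It can be compared directly with that of $T$, without any assumption on $\wh g$.

\begin{lemma}\label{lem_compare}
For $q\in\{1,2\}$ and $\lambda>0$, we have $N_q(S,4\lambda)\le2N_q(T,\lambda)+2N_q(\Gamma,\lambda)$. Consequently,
\[
 \delta^{(1)}(S)\le4\max\bigl\{\delta_n,\sqrt{\Delta/n}\bigr\},\qquad
 \delta^{(2)}(S)\le4\max\bigl\{\delta^{(2)}(T),(\|\Gamma\|_\hs^2/n)^{1/3}\bigr\}.
\]
\end{lemma}

\begin{corollary}\label{cor_main}
Grant Assumptions \ref{ass_K} and \ref{ass_Y}. There is a constant $C=C(\kappa,\gamma)$ such that $\cE(h)\le\cA(\lambda)+C\lambda$ holds with probability at least $1-\eta$ in each of the following cases:
\begin{enumerate}
\item[(a)] $h=\wh f\circ\wh g$ and $\lambda\ge C(\delta_n+\sqrt{\Delta/n}+t/n)$;
\item[(b)] $h=\wh f\circ\wh g$ and $\lambda\ge C(\delta^{(2)}(S)+n^{-2/3}+t/n)$;
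\item[(c)] $h=\check f\circ\wh g$ and $\lambda\ge C(\delta^{(2)}(S)+t/n)$.
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with \eqref{old}]
Case (a) is \eqref{new}. It gives \eqref{old} on taking $f=f_{\cH}$ in \eqref{decomp} and using $2\sqrt{\Delta/n}\le\Delta+1/n$. The remainder keeps the order $\delta_n$ as long as $\Delta\le n\delta_n^2$, and the choice of $\lambda$ does not involve the approximation error. Dispensing with $f_{\cH}$ also matters: if $\cH_K$ is dense in $L^2(\rho)$, then $f_{\cH}$ exists only when $f^*$ agrees almost everywhere with a member of $\cH_K$. For bounded responses, the in-expectation version of the regret bound in case (a) could also be deduced from Lemma~\ref{lem_compare} and \citet{VZ}.
\end{remark}

\subsubsection{Discussion on the two critical radii}

For the regular kernels of \citet{YPW}, the number of eigenvalues of $T$ above $\delta_n$ has order $n\delta_n$, so $\delta^{(2)}(T)\asymp\delta_n$. The radii differ when the spectrum has a long flat part, as it does for high-dimensional features. Table~\ref{tab} gives examples.

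\begin{table}[ht]
\centering
\caption{Orders of the two critical radii.}\label{tab}
\begin{tabular}{l|ccc}
\toprule
$\mu_j$ & $j^{-2\alpha}$, $\alpha>1/2$ & $e^{-j}$ & $M^{-1}1\{j\le M\}$, $M\ge\sqrt n$\\
\midrule
$\delta^{(1)}$ & $n^{-2\alpha/(2\alpha+1)}$ & $(\log n)/n$ & $n^{-1/2}$\\
$\delta^{(2)}$ & $n^{-2\alpha/(2\alpha+1)}$ & $(\log n)/n$ & $(nM)^{-1/3}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Minimax lower bounds}

In this subsection $\kappa=1$. Fix $K$, $\wh g$ and the law of $X$, which together determine $S$. Consider all models \eqref{model} that have this law of $X$ and satisfy Assumption~\ref{ass_Y} with $\gamma=1$. Let $\mathfrak M_n(\eta)$ be the infimum of the numbers $x$ for which some estimator $\wh h:\cX\to\RR$ satisfies $\PP\{\Reg(\wh h)>x\}\le\eta$ under all these models. The estimator need not belong to $\cH_K\circ\wh g$, and it may use the law of $X$.

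\begin{theorem}\label{thm_minimax}
Grant Assumption~\ref{ass_K} with $\kappa=1$, and let $\eta\in(0,1/8]$. There are absolute constants $c,C,C_1$ such that, if $\mu_1(S)\ge t/n$ or $\delta^{(2)}(S)\ge C_1t/n$, then
\[
 c\Bigl(\delta^{(2)}(S)+\frac tn\Bigr)\le\mathfrak M_n(\eta)\le C\Bigl(\delta^{(2)}(S)+\frac tn\Bigr).
\]
The lower bound already holds over the models with $Z=\wh g(X)$ and $Y\in\{-1,1\}$.
\end{theorem}

For fixed $S\ne0$ and $\eta$, the condition holds for all large $n$. Some condition is needed, because the zero predictor has no regret when $S=0$. When the condition fails, the upper bound still gives $\mathfrak M_n(\eta)\le Ct/n$. The theorem includes the classical setting of observed features.

The next result shows that the dependence on $\Delta$ in \eqref{new} is optimal.

\begin{theorem}\label{thm_delta}
Let $K(z,z')=k(z-z')$ on $\RR^r$, where $k$ is continuous, vanishes at infinity and has $k(0)=1$. Fix $\rho$, a law for $\epsilon$, taken independent of $(Z,X)$, and a function $f^*$ with $\|f^*\|_K\le1/2$ and $\EE f^*(Z)=0$. Suppose that $\|f^*\|_\rho>0$. For every $\Delta_0\in[1/n,1]$, there are a map $\wh g$ and finitely many conditional laws of $X$ given $Z$, all with $\Delta\le\Delta_0$, such that every estimator $\wh h$ satisfies, under one of them,
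\[
 \PP\Bigl\{\Reg(\wh h)\ge\frac{\|f^*\|_\rho^4}{512}\sqrt{\frac{\Delta_0}n}\Bigr\}\ge\frac17 .
\]
\end{theorem}

By Corollary~\ref{cor_main}(b), KRR is minimax optimal up to an additive term $n^{-2/3}$. This term cannot be removed, even if $\lambda$ is chosen with hindsight.

\begin{theorem}\label{thm_fail}
For each $n$ there is a model with a linear kernel, $Z=\wh g(X)$, $\kappa=\gamma=1$ and $\delta^{(2)}(S)\le3/n$ such that, with probability tending to one as $n\to\infty$,
\[
 \Reg(\wh f\circ\wh g)\ge cn^{-2/3}\quad\text{for all }\lambda>0,
\]
and $\cE(\wh f\circ\wh g)\ge\cA(\lambda)+c(n\lambda)^{-2}$ for all $\lambda\in[1/n,cn^{-2/3}]$.
\end{theorem}

\subsection{Proof techniques}

Following \citet{CD} and \citet{HKZ14}, we whiten the features by $(S+\lambda I)^{-1/2}$. Measuring the estimation error in the whitened norm costs $N_1$. We instead use a weaker norm, which adds a single direction to the prediction norm and costs $N_2+1$. The same norm yields a lower bound on the empirical covariance without logarithmic factors.

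The second-order term in the error of KRR is a double sum over the sample. Its off-diagonal part consists of two martingales and has the optimal order. Its diagonal part couples residuals with leverage scores and produces the term $(n\lambda)^{-2}\cA(\lambda)$. \citet{VZ} exploited such a coupling to show that constrained least squares is suboptimal in its dependence on the dimension. The triangular estimator has no diagonal part.

For Theorem~\ref{thm_minimax}, a Gaussian prior on $f^*$ is not admissible, because $f^*$ must be bounded by one. We pass a Gaussian prior through a probit link. The responses are then functions of Gaussian observations, for which the posterior is explicit.

\section{Application to factor-based regression with rough kernels}\label{sec_factor}

Consider \eqref{model_X}, where $Z$ and $W$ are independent and square integrable and $\EE W=0$. Let $\wh g(x)=\wh Bx$ for an $r\times p$ matrix $\wh B$, and put $\varepsilon^2=\EE\|\wh BX-Z\|_2^2$.

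\begin{assumption}\label{ass_matern}
The kernel is translation invariant on $\RR^r$, with spectral density of exact order $(1+\|u\|_2^2)^{-s}$, where $s>r/2$ and $s\ge1$. The factor $Z$ has a density $\pi$ that is bounded away from zero on some ball and satisfies $\sup_z(1+\|z\|_2^2)\pi(z)<\infty$.
\end{assumption}

This covers Gaussian factors, the Laplacian kernel, and all Mat\'ern kernels when $r\ge2$.

\begin{corollary}\label{cor_factor}
Grant Assumptions \ref{ass_Y} and \ref{ass_matern}, and let $\|f^*\|_K\le1$. For $\lambda=C(\delta_n+\varepsilon^2+t/n)$, with probability at least $1-\eta$,
\[
 \cE(\wh f\circ\wh B)\le C'\Bigl(\delta_n+\varepsilon^2+\frac tn\Bigr).
\]
The constants depend only on $K$, $\pi$ and $\gamma$.
\end{corollary}

For PCA on an auxiliary sample of size $n$, one has $\varepsilon^2=O_\PP(1/n+1/p)$ under Assumptions 6 and 7 of \citet{BHW}; see their Section 4.2. The excess risk is then $O_\PP(\delta_n+1/p)$, the order of the lower bound in their Theorem 2. Their proof of the corresponding upper bound uses $\Delta\le C\varepsilon^2$, which rests on $z\mapsto K_z$ being Lipschitz. This fails for $K(z,z')=e^{-\|z-z'\|_2}$. Indeed, if $A^\top A=p\mathbf I_r$, $\wh B=A^\top/p$ and $W\sim N(0,\mathbf I_p)$, then $\varepsilon^2=r/p$ but $\Delta\asymp p^{-1/2}$.

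\section{Extension to features learned from the training inputs}\label{sec_dep}

Now let $\wh g$ be any measurable function of $X_1,\dots,X_n$ and of auxiliary randomness independent of the training sample. An example is PCA on the training inputs. The operator $\Gamma$, computed on a new observation, is now random. Its in-sample version is
\[
 \wh\Gamma=\frac1n\sum_{i=1}^n(K_{\wh Z_i}-K_{Z_i})\otimes(K_{\wh Z_i}-K_{Z_i}).
\]

\begin{theorem}\label{thm_dep}
Grant Assumptions \ref{ass_K} and \ref{ass_Y}. There is a constant $C=C(\kappa,\gamma)\ge1$ such that the following holds. Fix $\lambda\ge C(\delta_n+t/n)$, and let $\Omega$ be the event that $\|\Gamma\|_\op$, $\|\wh\Gamma\|_\op$ and $\{\tr(\wh\Gamma)/n\}^{1/2}$ are all at most $\lambda$. With probability at least $\PP(\Omega)-\eta$,
\[
 \cE(\wh f\circ\wh g)\le C\inf_{f\in\cH_K}\bigl\{\|f-f^*\|_\rho^2+\lambda\|f\|_K^2\bigr\}+C\lambda .
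\]
\end{theorem}

The event $\Omega$ occurs whenever $\Delta\le\lambda$ and $\tr(\wh\Gamma)\le\lambda$. Hence \eqref{old} holds without sample splitting, provided $\Delta$ is replaced by a bound on both the in-sample and the out-of-sample feature error.

\appendix
\section*{Appendix}

Appendix~\ref{app_main} proves the results of the paper. Appendix~\ref{app_aux} contains the concentration inequalities used there.

\section{Main proofs}\label{app_main}

\noindent{\bf Notation.}
We drop the subscript $K$ from norms and inner products, and write $\cE(f)$ for $\cE(f\circ\wh g)$ when $f\in\cH_K$. For a random vector, $\|\Xi\|_{L^m}=(\EE\|\Xi\|^m)^{1/m}$. Let $O_i=(Z_i,X_i)$, let $\cF_i$ be generated by $(O_j,\epsilon_j)_{j\le i}$, and let $\EE_i=\EE[\,\cdot\mid\cF_i]$. Put
\[
 S_\lambda=S+\lambda I,\qquad b=\EE[YK_{\wh Z}],\qquad f_\lambda=S_\lambda^{-1}b,\qquad
 \psi=S_\lambda^{-1/2}K_{\wh Z},\qquad\Sigma=\EE[\psi\otimes\psi]=S_\lambda^{-1}S,
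\]
and let $\psi_i$ be the value of $\psi$ at the $i$th observation. Since
\begin{equation}\label{quad}
 \cE(f)=\cE(0)-2\ip bf+\ip f{Sf},
\end{equation}
the minimum defining $\cA(\lambda)$ is attained at $f_\lambda$. We also use
\[
 L=\frac{\kappa^2}\lambda,\quad a=\frac nL,\quad m=t+2,\quad N=N_2(S,\lambda),\quad
 \omega^2=\frac{N+m}n,\quad v=\gamma+3\kappa\|f_\lambda\|.
\]
Then $\|\psi\|^2\le L$, $\Sigma\preceq I$ and $\tr(\Sigma^q)\le N_q(S,\lambda)$. Condition \eqref{cond} gives $a\ge C_0(N+m)/3$. We take $C_0\ge3$ large, and the constants $C$ below do not depend on it. By Markov's inequality, $\|\Xi\|\le e\|\Xi\|_{L^m}$ outside an event of probability $e^{-m}<\eta/20$. We call an event \emph{likely} if its complement has probability at most $e^{-m}$. Each proof intersects fewer than twenty likely events.

\subsection{A deterministic reduction}

\begin{lemma}\label{lem_reduce}
Let $f^\circ\in\cH_K$ be deterministic, with $\cE(f^\circ)\le\cE(f_\lambda)$ and $\|b-Sf^\circ\|\le\lambda\|f_\lambda\|$. There is a deterministic positive operator $P$ with $\Sigma\preceq P^2\preceq I$ and $\tr(P\Sigma P)\le N+1$ such that, for all $h\in\cH_K$,
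\begin{equation}\label{reduce}
 \cE(f^\circ+h)\le\cA(\lambda)-\frac\lambda2\|f_\lambda\|^2+2\|PS_\lambda^{1/2}h\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $b-Sf^\circ=\lambda\|f_\lambda\|u$ with $\|u\|\le1$. By \eqref{quad},
\[
 \cE(f^\circ+h)=\cE(f^\circ)-2\lambda\|f_\lambda\|\ip uh+\ip h{Sh}
 \le\cE(f_\lambda)+\frac\lambda2\|f_\lambda\|^2+2\lambda\ip uh^2+\ip h{Sh}.
\]
Take $P^2=S_\lambda^{-1/2}(S+\lambda u\otimes u)S_\lambda^{-1/2}$. This gives \eqref{reduce} and $\Sigma\preceq P^2\preceq I$. Moreover $\tr(P^2-\Sigma)\le1$, so $\tr(P\Sigma P)\le\tr(\Sigma^2)+1$.
\end{proof}

The negative term in \eqref{reduce} will absorb the dependence of $v$ on $f_\lambda$. Indeed, \eqref{cond} gives
\begin{equation}\label{absorb}
 v^2\omega^2\le2\gamma^2\omega^2+\frac{54}{C_0}\lambda\|f_\lambda\|^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm_krr}}

Since $b-Sf_\lambda=\lambda f_\lambda$, Lemma~\ref{lem_reduce} applies with $f^\circ=f_\lambda$. The residuals $\xi_i=f^*(Z_i)-f_\lambda(\wh Z_i)$ satisfy $|\xi_i|\le v$. Define
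\begin{gather*}
 \wh\Sigma=\frac1n\sum_i\psi_i\otimes\psi_i,\qquad D_i=\frac{\Sigma-\psi_i\otimes\psi_i}n,\qquad D=\sum_iD_i,\\
 \bar w=\EE[\xi_1\psi_1]=\lambda S_\lambda^{-1/2}f_\lambda,\qquad w_i=\frac{\xi_i\psi_i-\bar w}n,\qquad
 w=\sum_iw_i,\qquad w'=\frac1n\sum_i\epsilon_i\psi_i .
\end{gather*}
The normal equations of KRR read
\begin{equation}\label{normal}
 S_\lambda^{1/2}(\wh f-f_\lambda)=H(w+w'),\qquad H=(I-D)^{-1}.
\end{equation}
Note that $\wh\Sigma\preceq I-D=H^{-1}$.

\medskip\noindent\emph{Step 1: Bounding $H$.}
Apply Lemma~\ref{lem_moment}(a) in the space of Hilbert--Schmidt operators, with $e_i=1$ and $\chi=n^{-1}(P\psi)\otimes\psi$. Here $\|\chi\|_\hs\le1/a$ and $\tr(V)\le(N+1)/a$. Also $\|V\|_\op\le1/a$, because
\[
 \EE\ip{P\psi}{U\psi}^2\le L\,\EE\|U\psi\|^2\le L\|U\|_\hs^2
\]
for every Hilbert--Schmidt operator $U$. Hence it is likely that
\begin{equation}\label{PD}
 \|PD\|_\hs^2\le C(N+m)/a\le1/8 .
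\end{equation}
The operator $D$ is compact and self-adjoint, and $D\preceq\Sigma\preceq P^2$. If $Dx=\theta x$ with $\|x\|=1$ and $\theta>0$, then $\theta\le\|Px\|^2$, so $\theta^3\le\|PDx\|^2\le1/8$. Thus \eqref{PD} implies
\begin{equation}\label{H}
 D\preceq I/2,\qquad\|H\|_\op\le2,\qquad\|H\wh\Sigma^{1/2}\|_\op^2\le2 .
\end{equation}
We work on this event from now on.

\medskip\noindent\emph{Step 2: Bounding the noise term.}
By Lemma~\ref{lem_basic}(a), it is likely that $\|P\wh\Sigma^{1/2}\|_\hs^2=n^{-1}\sum_i\|P\psi_i\|^2\le2(N+1)+m/a$. Since $H=I+DH$,
\[
 \|PH\wh\Sigma^{1/2}\|_\hs\le\|P\wh\Sigma^{1/2}\|_\hs+\|PD\|_\hs\|H\wh\Sigma^{1/2}\|_\op\le C\sqrt{N+1}.
\]
Conditionally on $O_1,\dots,O_n$, apply Lemma~\ref{lem_basic}(b) to $x_i=PH\psi_i/n$. The operator $V=PH\wh\Sigma HP/n$ has trace at most $C(N+1)/n$ and norm at most $2/n$. On a further likely event, therefore,
\begin{equation}\label{noise}
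 \|PHw'\|\le C\gamma\omega .
\end{equation}

\noindent\emph{Step 3: Expanding the residual term.}
Let $U_k=\sum_{j\le k}w_j$. Lemma~\ref{lem_moment}(a), with $e_i(O_i)=\xi_i$ and $\chi=P\psi/n$, gives
\begin{equation}\label{Uk}
 \|PU_k\|_{L^m}^2\le Cv^2\,\frac{N+1+m+m^2/a}n\le Cv^2\omega^2,\qquad k\le n .
\end{equation}
In particular, it is likely that $\|Pw\|\le Cv\omega$. Since $H=I+HD$,
\begin{equation}\label{expand}
 PHw=Pw+PH\sum_{j<i}D_iw_j+PH\sum_{j>i}D_iw_j+PH\sum_iD_iw_i .
\end{equation}

\noindent\emph{Step 4: Bounding the off-diagonal sums.}
The two sums have the same law. The first is the martingale $\sum_iD_iU_{i-1}$, and
\[
 \EE_{i-1}\|D_iU_{i-1}\|^2\le\frac L{n^2}\ip{U_{i-1}}{\Sigma U_{i-1}}\le\frac L{n^2}\|PU_{i-1}\|^2 .
\]
By Lemma~\ref{lem_pinelis}, Minkowski's inequality and \eqref{Uk},
\begin{equation}\label{off}
 \Bigl\|\sum_iD_iU_{i-1}\Bigr\|_{L^m}\le C\sqrt{\frac ma}\,v\omega+\frac{Cm}{\sqrt{na}}\Bigl(\sum_i\EE|\ip{\psi_i}{U_{i-1}}|^m\Bigr)^{1/m}.
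\end{equation}
Fix $y$ with $\|y\|^2\le L$, and put $s=\ip y{\Sigma y}/L\le1$. Since $|\ip y\psi|\le L$,
\[
 \sum_j\EE\ip y{w_j}^2\le v^2s/a,\qquad\sum_j\EE|\ip y{w_j}|^m\le(2v)^ms\,a^{1-m}.
\]
Lemma~\ref{lem_pinelis} and $2\le m\le a$ now give
\[
 \EE|\ip y{U_k}|^m\le(Cv)^m\bigl\{(ms/a)^{m/2}+sa(m/a)^m\bigr\}
 \le(Cv)^m(m+m^2)\frac sa\le(C'v)^m\frac{\ip y{\Sigma y}}n .
\]
We may take $y=\psi_i$, which is independent of $U_{i-1}$. As $\EE\ip\psi{\Sigma\psi}=\tr(\Sigma^2)\le N$, the last term of \eqref{off} is at most $Cv(mN^{2/m}/n)^{1/2}$. Furthermore, $mN^{2/m}=m^{2/m}N^{2/m}m^{1-2/m}\le3(N+m)$. Hence each off-diagonal sum is likely to have norm at most $Cv\omega$.

\medskip\noindent\emph{Step 5: Bounding the diagonal sum.}
With $y_i=\xi_i\|\psi_i\|^2/n$,
\[
 \sum_iD_iw_i=\frac{\Sigma w}n+\frac{\wh\Sigma\bar w}n-\frac1n\sum_iy_i\psi_i .
\]
The first term has norm at most $\|Pw\|$. The second has norm at most $\|\bar w\|/a\le\sqrt\lambda\|f_\lambda\|/a\le v/\sqrt n$. For the third, put $\beta=\EE y_1^2$ and note that $|y_i|\le v/a$. By \eqref{H} and Lemma~\ref{lem_basic}(a), on a further likely event,
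\[
 \Bigl\|\frac1nH\sum_iy_i\psi_i\Bigr\|^2\le\frac2n\sum_iy_i^2\le4\beta+2v^2\omega^2 .
\]

Combining \eqref{normal}, \eqref{noise}, \eqref{expand} and Steps 4 and 5, we obtain, with probability at least $1-\eta$,
\[
 \|PS_\lambda^{1/2}(\wh f-f_\lambda)\|^2\le C(v^2\omega^2+\beta).
\]
First, $\beta\le\EE\xi_1^2/a^2\le\cA(\lambda)/a^2$. Together with \eqref{reduce} and \eqref{absorb}, this proves \eqref{bd_krr}. Second, $\beta\le v^2L\,\tr(\Sigma)/n^2$, so $v^2\omega^2+\beta\le v^2(N_*+m)/n$. Under the stronger condition, \eqref{absorb} holds with $N_*$ in place of $N$, and \eqref{bd_krr_sharp} follows. \qed

\subsection{Proof of Theorem~\ref{thm_tri}}

Since $\tau\kappa^2=2/a\le1$, the operator $M=I-\tau S$ satisfies $0\preceq M\preceq I$. Let $e_i(z,x)=f^*(z)-f_{i-1}(\wh g(x))$. The recursion \eqref{lms} becomes $f_i=Mf_{i-1}+\tau b+\tau\zeta_i$, where
\[
 \zeta_i=\epsilon_iK_{\wh Z_i}+e_i(O_i)K_{\wh Z_i}-\EE_{i-1}[e_i(O_i)K_{\wh Z_i}].
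\]
Put $G_k=\tau\sum_{j=0}^{n-k}M^j$. Solving the recursion gives
\[
 f_i=G_{n-i+1}b+h_i,\quad h_i=\tau\sum_{k\le i}M^{i-k}\zeta_k,\qquad
 \check f=f^\circ+\frac1n\sum_kG_k\zeta_k,\quad f^\circ=\frac1n\sum_kG_kb .
\]
On an eigenvector of $S$ with eigenvalue $\mu$, the operator $G_k$ acts as a number in $[0,\min\{2/\lambda,1/\mu\}]$. Hence $0\preceq S_\lambda G_k\preceq3I$ and $\|G_kb\|\le3\|f_\lambda\|$.

\medskip\noindent\emph{Step 1: The mean.}
We have $b-Sf^\circ=\varphi(S)b$, where $\varphi(\mu)=n^{-1}\sum_{k=1}^n(1-\tau\mu)^k$. With $x=n\tau\mu=2\mu/\lambda$,
\[
 0\le\varphi(\mu)\le\frac{1-e^{-x}}x\le\frac1{1+x/2}=\frac\lambda{\mu+\lambda}.
\]
The last inequality is $\tanh(x/2)\le x/2$. Thus, in an orthonormal eigenbasis $(u_j)$ of $S$, each coordinate of $b-Sf^\circ$ is no larger in absolute value than that of $b-Sf_\lambda=\lambda f_\lambda$. Since $b$ is orthogonal to the null space of $S$, \eqref{quad} can be written as
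\[
 \cE(f)=\cE(0)+\sum_{j:\,\mu_j(S)>0}\frac{\ip{b-Sf}{u_j}^2-\ip b{u_j}^2}{\mu_j(S)} .
\]
So $f^\circ$ satisfies both hypotheses of Lemma~\ref{lem_reduce}. Let $P$ be the resulting operator.

\medskip\noindent\emph{Step 2: Pointwise moments of the iterates.}
We show by induction that $\sup_z\|h_i(z)\|_{L^m}\le v$. This is trivial for $i=0$. If it holds for all indices below $i$, then $\sup_o\|e_k(o)\|_{L^m}\le2v$ for $k\le i$. Fix $z$, and apply both parts of Lemma~\ref{lem_moment} to the scalars $\chi_k=\tau\ip{M^{i-k}K_z}{K_{\wh Z}}$, $k\le i$. They are bounded by $2/a$, and
\[
 V\le\tau^2\sum_{j\ge0}\ip{K_z}{M^{2j}SK_z}\le\tau\kappa^2=2/a .
\]
Therefore $\|h_i(z)\|_{L^m}\le Cv\sqrt{m/a}\le v$, for $C_0$ large.

\medskip\noindent\emph{Step 3: The fluctuation.}
By Step 2, $\sup_o\|e_k(o)\|_{L^m}\le2v$ for all $k$. Apply Lemma~\ref{lem_moment} with $\chi_k=n^{-1}PS_\lambda G_k\psi$. These vectors are bounded by $3\sqrt L/n$, and $V\preceq9P\Sigma P/n$ because $S_\lambda G_k$ commutes with $\Sigma$. Hence
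\[
 \|PS_\lambda^{1/2}(\check f-f^\circ)\|_{L^m}\le Cv\omega .
\]
Markov's inequality, \eqref{reduce} and \eqref{absorb} complete the proof. \qed

\subsection{Proofs of Lemma~\ref{lem_compare} and Corollary~\ref{cor_main}}

Since $S\preceq2T+2\Gamma$, Weyl's inequality gives
\[
 \mu_{2j}(S)\le\mu_{2j-1}(S)\le2\mu_j(T)+2\mu_j(\Gamma)\le4\max\{\mu_j(T),\mu_j(\Gamma)\}.
\]
Substituting in \eqref{def_N} proves the first claim of the lemma. If $\lambda\ge\delta^{(q)}(T)$ and $n\lambda^{q+1}\ge\tr(\Gamma^q)$, then $N_q(T,\lambda)$ and $N_q(\Gamma,\lambda)$ are both at most $n\lambda$. Hence $N_q(S,4\lambda)\le4n\lambda$, that is, $\delta^{(q)}(S)\le4\lambda$.

For the corollary, note that $N_q(S,\lambda)\le n\delta^{(q)}(S)$ when $\lambda\ge\delta^{(q)}(S)$. Case (c) then follows from Theorem~\ref{thm_tri}. The other cases follow from \eqref{bd_krr_sharp}. In case (a), use $N_*\le2N_1(S,\lambda)$ and Lemma~\ref{lem_compare}. In case (b), use $N_1(S,\lambda)\le\kappa^2/\lambda$, which gives $N_*/n\le\delta^{(2)}(S)+\kappa^4n^{-2/3}$. \qed

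\subsection{Proof of Theorem~\ref{thm_minimax}}

The upper bound follows from Corollary~\ref{cor_main}(c). For the lower bound take $Z=\wh g(X)$ and $Y\in\{-1,1\}$, so that Assumption~\ref{ass_Y} holds with $\gamma=1$ by Hoeffding's lemma. Let $\mu_j>0$ and $u_j$ be the eigenvalues and orthonormal eigenvectors of $S$. The functions $\phi_j=\mu_j^{-1/2}u_j\circ\wh g$ are orthonormal in $L^2(P_X)$, and $\sum_j\mu_j\phi_j(x)^2\le1$. In this proof, unmarked norms and inner products of functions are those of $L^2(P_X)$. Put $\delta=\delta^{(2)}(S)$ and $C_1=12800$.

\medskip\noindent{\bf Case (1): $\delta<C_1t/n$.}
Then $\mu_1\ge t/n$, and it suffices to prove a bound of order $t/n$. Take the two regression functions $\pm\theta\phi_1$, with $\theta^2=\log(1/\eta)/(16n)$. Their RKHS norms, and hence their sup norms, are at most $1/4$, so the regret equals the excess risk. The Kullback--Leibler divergence between signs with means $y$ and $-y$ is $y\log\frac{1+y}{1-y}\le4y^2$ for $|y|\le1/2$. The divergence between the two laws of $\cD$ is thus at most $\frac14\log(1/\eta)$. By \citet[Theorem 2.2]{Tsy}, every test errs with probability at least $\frac14e^{-\rm KL}\ge\frac14\eta^{1/4}>\eta$ under one of the laws. Applying this to the test that picks the function closer to $\wh h$ gives $\mathfrak M_n(\eta)\ge\theta^2\ge ct/n$.

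\medskip\noindent{\bf Case (2): $\delta\ge C_1t/n$.}
It suffices to prove a bound of order $\delta$. Let $s_j=\min\{1,\mu_j/\delta\}$. Choose a finite $J$ such that $d=\sum_{j\le J}s_j^2\in[n\delta/2,n\delta]$, so that $d\ge6400$. Put $\alpha=1/6400$ and $\Theta=\alpha d/n$. Draw independent $\theta_j\sim N(0,\alpha s_j/n)$, $j\le J$, and set
\[
 F=\sum_{j\le J}\theta_j\phi_j,\qquad F_s=\sum_{j\le J}s_j\theta_j\phi_j,\qquad
 Y_i'=F(X_i)+\zeta_i,\qquad Y_i={\rm sign}(Y_i'),
\]
with independent standard normal $\zeta_i$. The regression function is $\ell(F)$, where $\ell(y)=\EE\,{\rm sign}(y+\zeta_1)$ is odd and $1$-Lipschitz. Define the gain
\[
 G(h)=\cE(0)-\cE(h)=2\ip h{\ell(F)}-\|h\|^2 .
\]
The map $\theta\mapsto\ip h{\ell(F)}$ is $\|h\|$-Lipschitz. By the Gaussian Poincar\'e inequality, under any Gaussian law of $\theta$ with covariance at most $(\alpha/n)I$,
\begin{equation}\label{poincare}
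 \Var\ip h{\ell(F)}\le\alpha\|h\|^2/n .
\end{equation}

\noindent\emph{Step 1: The gain of the unit ball.}
For every $x$, $\Var F(x)\le\alpha/(n\delta)\le1$. Therefore
\[
 \EE\ell'(F(x))=\sqrt{2/\pi}\,\{1+\Var F(x)\}^{-1/2}\ge1/2 .
\]
Also ${\rm Cov}(F_s(x),F(x))=(\alpha/n)\sum_{j\le J}s_j^2\phi_j(x)^2$. By Gaussian integration by parts, $Q=\ip{F_s}{\ell(F)}$ has mean at least $\Theta/2$. Its partial derivatives are
\[
 \partial Q/\partial\theta_j=s_j\ip{\phi_j}{\ell(F)}+\ip{\phi_j}{\ell'(F)F_s}.
\]
The variable $\ip{\phi_j}{\ell(F)}$ is centered by symmetry, and $\EE\|F_s\|^2\le\Theta$. By \eqref{poincare} and Bessel's inequality, $\EE\|\nabla Q\|_2^2\le4\Theta$. The Poincar\'e inequality then gives $\Var Q\le4\Theta^2/d$, and so $\PP(Q<\Theta/4)\le64/d\le0.1$.

Next, $F_s=f_s\circ\wh g$ for $f_s=\sum_{j\le J}s_j\theta_j\mu_j^{-1/2}u_j$, and $\EE\|f_s\|_K^2\le\alpha d/(n\delta)\le1$. By Markov's inequality, the events $Q\ge\Theta/4$, $\|F_s\|^2\le10\Theta$ and $\|f_s\|_K^2\le10$ hold together with probability at least $0.7$. On them, $f_s/40$ lies in the unit ball and
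\[
 G(F_s/40)\ge\Theta/80-\Theta/160=\Theta/160 .
\]

\noindent\emph{Step 2: The gain of an estimator.}
Any estimator is a function of $\cD'=\{(Y_i',X_i)\}_{i=1}^n$. Let $\Lambda$ be the prior covariance of $\theta$, and let $\phi=(\phi_1,\dots,\phi_J)^\top$. Given $\cD'$, the vector $\theta$ is Gaussian with covariance
\[
 \Lambda'=\Bigl(\Lambda^{-1}+\sum_i\phi(X_i)\phi(X_i)^\top\Bigr)^{-1}\preceq\Lambda .
\]
Let $\wh F=\EE[F\mid\cD']$. As in \citet{OV}, convexity of the trace of the inverse gives
\[
 \EE\|\wh F\|^2=\tr(\Lambda)-\EE\tr(\Lambda')\le\tr\{\Lambda-(\Lambda^{-1}+nI)^{-1}\}\le n\,\tr(\Lambda^2)=\alpha\Theta .
\]
A centered Gaussian smoothing of $\ell$ is again odd and $1$-Lipschitz, so $|\EE[\ell(F(x))\mid\cD']|\le|\wh F(x)|$. Let $\wh u=\wh h/\|\wh h\|$, with $\wh u=0$ if $\|\wh h\|\in\{0,\infty\}$. Then $G(\wh h)\le\ip{\wh u}{\ell(F)}^2$. Applying \eqref{poincare} under the posterior yields
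\[
 \EE\ip{\wh u}{\ell(F)}^2\le\EE\|\wh F\|^2+\alpha/n\le(\alpha+1/d)\Theta\le\Theta/3200 .
\]
Thus $G(\wh h)\le\Theta/320$ with probability at least $0.9$.

By the two steps, $\Reg(\wh h)\ge\Theta/320\ge\alpha\delta/640$ with probability at least $0.6$ under the joint law of $(\theta,\cD)$. The same therefore holds for some fixed $\theta$. \qed

\subsection{Proof of Theorem~\ref{thm_delta}}

Put $\nu=\|f^*\|_\rho^2\le1/4$, $q=\Delta_0/4$, $J=\lceil\sqrt{n\Delta_0}\,\rceil$ and $\theta=(2J)^{-1/2}$. Take distinct points $z_{j,s}\in\RR^r$, for $j\le J$ and $s=\pm1$, to be chosen below. For $\sigma\in\{\pm1\}^J$, define the law of $X$ given $Z$ by
\[
 \PP\{X=(0,Z)\mid Z\}=1-q,\qquad\PP\{X=(1,z_{j,s})\mid Z\}=\frac q{2J}\{1+\theta s\sigma_jf^*(Z)\}.
\]
This is a probability law, since $|\theta f^*|\le1/2$. Let $\wh g$ return the second coordinate. Then $\Delta\le4q=\Delta_0$. Because $\EE f^*(Z)=0$, the law of $X$ does not depend on $\sigma$. The function $h_\sigma(x)=\EE[f^*(Z)\mid X=x]$ equals $f^*(z)$ at $(0,z)$ and $\theta\nu s\sigma_j$ at $(1,z_{j,s})$. Every $h$ satisfies $\cE(h)=\cE(h_\sigma)+\|h-h_\sigma\|_{L^2(P_X)}^2$.

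Let $f_\sigma=f^*+\theta\nu\sum_{j,s}s\sigma_jK_{z_{j,s}}$. Send the points to infinity so that their mutual distances also diverge. Members of $\cH_K$ vanish at infinity, and $\|K_{z_{j,s}}\|_\rho\to0$ by dominated convergence. Hence $\limsup\|f_\sigma\|_K\le1/2+\nu<1$ and $f_\sigma\circ\wh g-h_\sigma$ tends to zero in $L^2(P_X)$ norm. We may therefore fix the points so that, for all $\sigma$ and $h$,
\begin{equation}\label{far}
 \Reg(h)\ge\|h-h_\sigma\|_{L^2(P_X)}^2-\frac{\nu^2}{512}\sqrt{\Delta_0/n}.
\end{equation}

If $\sigma$ and $\sigma'$ differ in one coordinate, the $\chi^2$ divergence between the two laws of $(Z,X,Y)$ is at most $8q\theta^2\nu/J\le q/J^2\le1/(4n)$. By Pinsker's inequality, the two laws of $\cD$ are within $1/2$ in total variation. Let $\wh\sigma_j$ be the sign of $\wh h(1,z_{j,1})$, and let $d_H$ be the number of indices with $\wh\sigma_j\ne\sigma_j$. Assouad's lemma \citep[Theorem 2.12]{Tsy} gives a $\sigma$ with $\EE d_H\ge(J/2)(1-1/2)=J/4$. Since $d_H\le J$, we get $\PP(d_H\ge J/8)\ge1/7$. On this event,
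\[
 \|\wh h-h_\sigma\|_{L^2(P_X)}^2\ge\frac q{2J}\,\theta^2\nu^2\,\frac J8=\frac{\nu^2\Delta_0}{128J}\ge\frac{\nu^2}{256}\sqrt{\Delta_0/n}.
\]
Together with \eqref{far}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm_fail}}

Let $M=n^3$ and $\mu=n^{-2/3}$, and let $u_0,u_*,u_1,\dots,u_M$ be orthonormal. Take $X=Z=\wh g(X)$ and $\epsilon=0$, and let $(Z,Y)$ equal
\[
 (u_0,1),\qquad(u_*/\sqrt2,\,-1),\qquad((u_*+u_j)/\sqrt2,\,1)\quad(1\le j\le M)
\]
with probabilities $\mu$, $(1-\mu)/2$ and $(1-\mu)/(2M)$, respectively. The quadratic form of $S$ is at most $1/M$ on unit vectors orthogonal to $u_0$ and $u_*$. Hence $\mu_j(S)\le1/M$ for $j\ge3$. This gives $N_2(S,3/n)\le3$, so $\delta^{(2)}(S)\le3/n$. The unit vector $u_0$ has excess risk $1-\mu$.

Let $n_0,n_-,n_+$ count the observations of the three types. With probability tending to one, $n_0\le2n^{1/3}$, $n_+\ge0.4n$, $|n_+-n_-|\le n^{0.6}$, and no index $j\ge1$ occurs twice. We work on this event, which does not depend on $\lambda$.

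Write $f=\beta_0u_0+\sqrt2(\beta_*u_*+\sum_{j\ge1}\beta_ju_j)$ and $\Lambda=2n\lambda$. Then $n$ times the KRR objective is
\[
 n_0(1-\beta_0)^2+n\lambda\beta_0^2+n_-(1+\beta_*)^2+\Lambda\beta_*^2
 +\sum_{j\text{ observed}}(1-\beta_*-\beta_j)^2+\Lambda\sum_{j\ge1}\beta_j^2 .
\]
Minimizing over $\beta_j$, $j\ge1$, replaces the last two sums by $\vartheta n_+(1-\beta_*)^2$, where $\vartheta=\Lambda/(1+\Lambda)$. Thus
\[
 \wh\beta_0=\frac{n_0}{n_0+n\lambda},\qquad\wh\beta_*=\frac{\vartheta n_+-n_-}{\vartheta n_++n_-+\Lambda}\in[-1,1].
\]
The observed points of the third type have total mass at most $n/(2M)$, and $\wh\beta_j=0$ for the other indices. Therefore
\[
 \Reg(\wh f\circ\wh g)\ge\cE(\wh f)-(1-\mu)\ge\mu(1-\wh\beta_0)^2+(1-\mu)\wh\beta_*^2-2n^{-2}.
\]
If $\lambda\ge n^{-2/3}$, then $1-\wh\beta_0\ge1/3$. If $\lambda\le n^{-2/3}$, then $\Lambda\le2n^{1/3}$, and for large $n$,
\[
 n_--\vartheta n_+=n_--n_++\frac{n_+}{1+\Lambda}\ge\frac n{4(1+\Lambda)},\qquad\text{so}\qquad
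 |\wh\beta_*|\ge\frac1{8(1+2n\lambda)} .
\]
In both cases the regret is at least $cn^{-2/3}$. The second claim follows from the bound on $|\wh\beta_*|$ and $\cA(\lambda)\le1-\mu+\lambda$, because $\lambda\le c^3(n\lambda)^{-2}$ when $\lambda\le cn^{-2/3}$. \qed

\subsection{Proof of Corollary~\ref{cor_factor}}

Constants here depend on $K$ and $\pi$. By Corollary~\ref{cor_main}(a) and \eqref{decomp}, it suffices to show that $\|\Gamma\|_\op\le C\varepsilon^2$ and $\sqrt{\Delta/n}\le C(\delta_n+\varepsilon^2)$. The space $\cH_K$ is the Sobolev space $H^s(\RR^r)$, with an equivalent norm.

Write $\wh Z-Z=DZ+\xi$, with $D=\wh BA-\mathbf I_r$ and $\xi=\wh BW$. Then $\varepsilon^2=\EE\|DZ\|_2^2+\EE\|\xi\|_2^2$. Since $\EE[ZZ^\top]$ is nonsingular, $\|D\|_\op\le C\varepsilon$. If $\|D\|_\op>1/2$, then $\|\Gamma\|_\op\le4\kappa^2\le C\varepsilon^2$. Otherwise $|\det(\mathbf I_r+uD)|\ge2^{-r}$ for $u\in[0,1]$. For smooth compactly supported $f$, a change of variables gives
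\begin{align*}
 \ip f{\Gamma f}&\le2\int_0^1\EE\int\|\nabla f(z+uDz+u\xi)\|_2^2\,\bigl(\|Dz\|_2^2+\|\xi\|_2^2\bigr)\pi(z)\,dz\,du\\
 &\le C\varepsilon^2\int\|\nabla f(z)\|_2^2\,dz\le C\varepsilon^2\|f\|_K^2,
\end{align*}
where the last step uses $s\ge1$. Such functions are dense in $\cH_K$, so $\|\Gamma\|_\op\le C\varepsilon^2$.

Let $\theta=1-r/(2s)\in(0,1)$. Since $s\ge1$, we have $r+2\theta\le2s$, and so
\[
 \|K_z-K_{z'}\|_K^2\le C\int\min\{1,\|u\|_2^2\|z-z'\|_2^2\}\,\|u\|_2^{-r-2\theta}\,du=C'\|z-z'\|_2^{2\theta}.
\]
By Jensen's inequality, $\Delta\le C\varepsilon^{2\theta}$. On a ball, the embedding of $H^s$ into $L^2$ has approximation numbers of order $j^{-s/r}$ \citep[Section 3.3]{ET}. Since $\pi$ is bounded below on a ball, $\mu_j(T)\ge cj^{-2s/r}$. Hence $n\delta_n=N_1(T,\delta_n)\ge c\delta_n^{-r/(2s)}$, that is, $1/n\le C\delta_n^{2-\theta}$. We conclude that $\Delta/n\le C\varepsilon^{2\theta}\delta_n^{2-\theta}\le C(\delta_n+\varepsilon^2)^2$. \qed

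\subsection{Proof of Theorem~\ref{thm_dep}}

Constants here depend on $\kappa$ and $\gamma$. Let $\wh T$ and $\wh S$ be the empirical versions of $T$ and $S$. Let $f$ attain the infimum in the statement, and note that $f$ is deterministic. The $Z_i$ are i.i.d., and $N_2(T,\lambda)\le N_1(T,\lambda)\le n\delta_n$. Apply Step 1 of the proof of Theorem~\ref{thm_krr} to the $Z_i$, with $P=\{T(T+\lambda I)^{-1}\}^{1/2}$, and apply Lemma~\ref{lem_basic}(a) twice. This shows that the following three events are likely:
\begin{gather*}
 T+\lambda I\preceq2(\wh T+\lambda I),\qquad\tr\{\wh T(T+\lambda I)^{-1}\}\le2n\delta_n+m/a,\\
 \frac1n\sum_i(f-f^*)^2(Z_i)\le2\|f-f^*\|_\rho^2+(\gamma+\kappa\|f\|)^2\frac mn .
\end{gather*}
Work on their intersection with $\Omega$. Then $S\preceq2T+2\lambda I$ and $\wh T\preceq2\wh S+2\lambda I$, so
\begin{equation}\label{iso}
 S\preceq12(\wh S+\lambda I).
\end{equation}
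The first two events give $N_1(\wh T,\lambda)\le4\,\tr\{\wh T(T+\lambda I)^{-1}\}\le Cn\lambda$. Lemma~\ref{lem_compare}, applied to the empirical measure, then gives
\[
 N_1(\wh S,\lambda)\le4N_1(\wh S,4\lambda)\le8N_1(\wh T,\lambda)+8\,\tr(\wh\Gamma)/\lambda\le Cn\lambda .
\]

Put $\xi_i=f^*(Z_i)-f(\wh Z_i)$ and $x_i=n^{-1}(\wh S+\lambda I)^{-1/2}K_{\wh Z_i}$. The operator $\sum_ix_i\otimes x_i$ has norm at most $1/n$ and trace at most $N_1(\wh S,\lambda)/n\le C\lambda$. The normal equations give
\[
 (\wh S+\lambda I)^{1/2}(\wh f-f)=\sum_i\xi_ix_i+\sum_i\epsilon_ix_i-\lambda(\wh S+\lambda I)^{-1/2}f .
\]
The first term has squared norm at most
\[
 \frac1n\sum_i\xi_i^2\le\frac2n\sum_i(f-f^*)^2(Z_i)+2\ip f{\wh\Gamma f}\le C\{\|f-f^*\|_\rho^2+\lambda\|f\|^2+\lambda\}.
\]
Given $O_1,\dots,O_n$ and $\wh g$, the $\epsilon_i$ remain independent and sub-Gaussian. By Lemma~\ref{lem_basic}(b), the second term has squared norm at most $C\lambda$ on a further likely event. The third has squared norm at most $\lambda\|f\|^2$. Finally,
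\[
 \cE(\wh f)\le3\|f-f^*\|_\rho^2+3\ip f{\Gamma f}+3\ip{\wh f-f}{S(\wh f-f)},
\]
and \eqref{iso} completes the proof. \qed

\section{Auxiliary lemmas}\label{app_aux}

In this section $m\ge2$ is arbitrary.

\begin{lemma}[\citealp{Pinelis}, Theorem 4.1]\label{lem_pinelis}
Martingale differences $d_i$ in a separable Hilbert space satisfy
\[
 \Bigl\|\sum_id_i\Bigr\|_{L^m}\le C\sqrt m\,\Bigl\|\sum_i\EE_{i-1}\|d_i\|^2\Bigr\|_{L^{m/2}}^{1/2}+Cm\Bigl(\sum_i\EE\|d_i\|^m\Bigr)^{1/m}.
\]
\end{lemma}

\begin{lemma}\label{lem_basic}
Each of the following holds with probability at least $1-e^{-m}$.
\begin{enumerate}
\item[(a)] For independent $y_i\in[0,R]$, we have $\sum_iy_i\le2\sum_i\EE y_i+Rm$.
\item[(b)] For independent $\epsilon_i$ with $\EE e^{u\epsilon_i}\le e^{\gamma^2u^2/2}$ for all $u$, fixed vectors $x_i$ and $V=\sum_ix_i\otimes x_i$, we have $\|\sum_i\epsilon_ix_i\|^2\le\gamma^2\{2\,\tr(V)+3m\|V\|_\op\}$.
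\end{enumerate}
\end{lemma}

Part (a) is Chernoff's bound, using $\EE e^{y_i/R}\le e^{2\EE y_i/R}$. Part (b) follows from the main theorem of \citet{HKZ12}. The next lemma borrows from that paper the device of averaging over a Gaussian direction.

\begin{lemma}\label{lem_moment}
Let $\chi_1,\dots,\chi_n$ be deterministic measurable maps from $\cZ\times\cX$ to a separable Hilbert space, with norms bounded by $R$. Put
\[
 V=\sum_i\EE[\chi_i(O_i)\otimes\chi_i(O_i)],\qquad\Lambda^2=\tr(V)+m\|V\|_\op+m^2R^2 .
\]
\begin{enumerate}
\item[(a)] Let $e_i$ be $\cF_{i-1}$-measurable random real functions on $\cZ\times\cX$ with $\sup_o\|e_i(o)\|_{L^m}\le\sigma$. Then $\Xi=\sum_i\{e_i(O_i)\chi_i(O_i)-\EE_{i-1}[e_i(O_i)\chi_i(O_i)]\}$ satisfies $\|\Xi\|_{L^m}\le C\sigma\Lambda$.
\item[(b)] Under Assumption~\ref{ass_Y}, $\Xi=\sum_i\epsilon_i\chi_i(O_i)$ satisfies $\|\Xi\|_{L^m}\le C\gamma\Lambda$.
\end{enumerate}
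\end{lemma}

\begin{proof}
By projection and monotone convergence, we may assume that the space has finite dimension. In case (b), put $\sigma=\gamma$. Fix a vector $u$, and let $c_i=\ip u{\chi_i(O_i)}$. We first show that, in both cases,
\begin{equation}\label{scalar}
 \|\ip u\Xi\|_{L^m}\le C\sigma\Bigl\{\sqrt{m\ip u{Vu}}+m\Bigl(\sum_i\EE|c_i|^m\Bigr)^{1/m}\Bigr\}.
\end{equation}

In case (a), $O_i$ is independent of $e_i$. Minkowski's integral inequality and Fubini's theorem give
\[
 \bigl\|\EE_{i-1}[e_i(O_i)^2c_i^2]\bigr\|_{L^{m/2}}\le\sigma^2\EE c_i^2,\qquad\EE|e_i(O_i)c_i|^m\le\sigma^m\EE|c_i|^m .
\]
So \eqref{scalar} follows from Lemma~\ref{lem_pinelis}.

In case (b), put $Q=\sum_ic_i^2$ and $k=m/2$. Conditioning on the $O_i$ gives $\|\ip u\Xi\|_{L^m}\le C\gamma\sqrt m\,\|Q\|_{L^k}^{1/2}$. For $x,y\ge0$ we have $(x+y)^{k-1}\le ex^{k-1}+(ky)^{k-1}$, as is seen by comparing $(k-1)y$ with $x$. Apply this with $y=c_i^2$ and $x=Q-c_i^2$, which are independent. We get
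\[
 \EE Q^k=\sum_i\EE[c_i^2Q^{k-1}]\le e\,\EE Q\,\|Q\|_{L^k}^{k-1}+k^k\sum_i\EE|c_i|^m .
\]
Hence $\|Q\|_{L^k}\le2e\,\EE Q+2k(\sum_i\EE|c_i|^m)^{1/k}$, which proves \eqref{scalar}.

Now take $u=G$, an independent standard Gaussian vector, and take the $L^m$ norm of \eqref{scalar} over $G$. For fixed $x$ we have $\|\ip Gx\|_{L^m}=g_m\|x\|$, where $g_m\ge c\sqrt m$. Gaussian concentration gives $\|V^{1/2}G\|_{L^m}\le C\{\tr(V)+m\|V\|_\op\}^{1/2}$. Dividing by $g_m$, we obtain
\[
 \|\Xi\|_{L^m}\le C\sigma\Bigl\{\Lambda+m\Bigl(\sum_i\EE\|\chi_i(O_i)\|^m\Bigr)^{1/m}\Bigr\}.
\]
The last term in braces is at most $m\{R^{m-2}\tr(V)\}^{1/m}=m^{2/m}(mR)^{1-2/m}\,\tr(V)^{1/m}\le3\Lambda$.
\end{proof}

\end{document}
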